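\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Del}[1]{\mathrm{Del}_2(#1)}
\newcommand{\Vector}[1]{\mathrm{Vector}(#1)}

\begin{document}

\title[A Short Proof of Order-2 Angle Optimality]{A Short Proof that Order-2 Delaunay Triangulations Optimize Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B45, 52C20, 68R05}
\keywords{Order-2 Delaunay triangulations, hypertriangulations, angle vectors, point deletion}

\begin{abstract}
Edelsbrunner, Garber, and Saghafian proved that no complete level-$2$ hypertriangulation of a finite generic set in $\Rspace^2$ has a lexicographically larger sorted angle vector than the order-$2$ Delaunay triangulation.
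We replace their case analysis by a short argument that applies one elementary lemma twice, each time to a triangulation of the set with one point deleted.
The proof uses no flips, no constrained Delaunay triangulations, and no perturbation, and it also shows when the two angle vectors are equal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The purpose of this paper is to give a short proof of an optimality property of order-$2$ Delaunay triangulations.
Its model is a classic fact about the triangulation that Delaunay defined in 1934 by means of empty circles \cite{Del34}.
List the angles of a triangulation from smallest to largest, and call the list its \emph{sorted angle vector}.
In 1978, Sibson showed that the Delaunay triangulation of a generic planar set makes this vector lexicographically as large as possible \cite{Sib78}.
The usual proof follows the edge-flips of Lawson \cite{Law77}, each of which improves the vector.

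\smallskip
In 1990, Aurenhammer described a dual of the order-$k$ Voronoi tessellation \cite{Aur90}, now called the \emph{order-$k$ Delaunay triangulation}.
It is one of the \emph{level-$k$ hypertriangulations} of the point set, which were studied by Olarte and Santos \cite{OlSa22} and by Edelsbrunner, Garber, Ghafari, Heiss, and Saghafian \cite{EGGHS26}.
In 2023, Edelsbrunner, Garber, and Saghafian extended Sibson's theorem to order $2$, with the complete level-$2$ hypertriangulations as competitors \cite[Theorem~4.5]{EGS25}.\footnote{Statements in \cite{EGGHS26,EGS25} are numbered as in the arXiv versions.}
They also showed that improving flips can get stuck in this setting.
Their proof, which is the only one we know of, passes to constrained Delaunay triangulations, perturbs the points, and then uses three preparatory lemmas to work through six cases.
These depend on the color of a critical triangle, the position of the point in its circumcircle, and the way the competitor covers one of its edges.

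\smallskip
Our proof of the same theorem has three steps:
\begin{itemize}
  \item[I:] a complete level-$2$ hypertriangulation of $A$ supplies an ordinary triangulation of $A \setminus \{e\}$ for every $e \in A$;
  \item[II:] if a circle through $b$ and $c$ encloses only $e$, then this triangulation has the edge $bc$, or else it has a triangle that crosses $bc$ and has two points in its circumcircle;
  \item[III:] two applications of II show that a competitor that omits a triangle of the order-$2$ Delaunay triangulation pays for it with a smaller angle.
\end{itemize}
Several ingredients come from earlier work.
Step~I restates the description of level-$2$ hypertriangulations in \cite[Section~4]{EGGHS26}, and we include a direct proof to be self-contained.
The triangulations of the sets $A \setminus \{e\}$ appear in \cite[Corollary~4.6]{EGS25}, where they are used to bound the smallest angle only.
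From the proofs of \cite[Theorems~4.4 and 4.5]{EGS25} we take the plan of examining the edge $bc$ opposite the first angle at which the vectors differ, the play between the triangles at the two ends of $bc$, and the search for a second triangle on the same side of $bc$.
What is new is Step~II and its use in Step~III.
Deleting the enclosed point \emph{before} looking at the triangles that cross $bc$ makes the colors irrelevant, and this removes the six cases.
The characterization by the local angle property, also proved in \cite{EGS25}, is a separate result, which we neither use nor reprove.

\smallskip
Section~\ref{sec:2} gives the definitions and carries out Step~I.
Section~\ref{sec:3} carries out Steps~II and III and derives the result as Theorem~\ref{thm:main}.
Section~\ref{sec:4} comments on the equality case and on the hypotheses.

\section{Background}
\label{sec:2}

Throughout, $A \subseteq \Rspace^2$ is a set of $n$ points that is \emph{generic}: no line contains three of them and no circle contains four.
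Three points have only one level-$2$ hypertriangulation, so we assume $n \geq 4$.
A circle \emph{encloses} the points of the open disk it bounds.

\subsection{Hypertriangulations and Their Originals}
\label{sec:2.1}

A \emph{triangulation} of a finite set $B$ is a set of triangles with vertices in $B$ that tile $\conv B$ edge-to-edge.
It is \emph{complete} if it uses all points of $B$ as vertices.
Adding up the angles shows that the number of triangles in a complete triangulation depends only on $B$.
For distinct $a, b \in A$, let $[ab]$ be their midpoint, labeled by the pair $\{a,b\}$, and let $A^{(2)}$ be the set of these midpoints.

\begin{definition}[Level-2 Hypertriangulations \cite{EGGHS26,EGS25}]
  \label{def:hyper}
  A \emph{level-$2$ hypertriangulation} of $A$ is a triangulation of $A^{(2)}$, not necessarily using all midpoints, in which each vertex carries one label and the labels at the ends of each edge have exactly one point in common.
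  Each of its triangles is either \emph{black}, of the form $[bc][ca][ab]$, or \emph{white}, of the form $[ea][eb][ec]$.
  In both cases, we call $abc$ the \emph{original} of the triangle.
  The hypertriangulation is \emph{complete} if the originals of its black triangles form a complete triangulation of $A$.
\end{definition}

Each triangle is the image of its original under a homothety with factor $-\frac12$ or $\frac12$, so the two have the same angles and the same orientation.

\begin{definition}[Order-2 Delaunay Triangulation]
  \label{def:del}
  The \emph{order-$2$ Delaunay triangulation}, $\Del{A}$, consists of the black triangles $[bc][ca][ab]$ for which the circumcircle of $abc$ encloses no point of $A$, and the white triangles $[ea][eb][ec]$ for which it encloses $e$ and no other point of $A$.
\end{definition}

This is the dual of the order-$2$ Voronoi tessellation \cite{Aur90}.
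It is a level-$2$ hypertriangulation, and it is complete because the originals of its black triangles form the Delaunay triangulation of $A$.

Call a triangle with vertices in $A$ \emph{light} if its circumcircle encloses at most one point of $A$, and \emph{heavy} otherwise.
(Light triangles are the first-order Delaunay triangles of Gudmundsson, Hammar, and van Kreveld \cite{GHK02}.)
We write $\Delta$ for the set of light triangles.
By Definition~\ref{def:del}, the originals of the triangles in $\Del{A}$ are the members of $\Delta$, each taken once.

\subsection{Deleting a Point}
\label{sec:2.2}

Fix a complete level-$2$ hypertriangulation, $H$, and let $\Phi$ be the multiset of the originals of its triangles.
Thus $\Phi$ is the disjoint union of the triangulation $P$ formed by the originals of the black triangles, and the sets
\[
  W_e = \{ abc \mid [ea][eb][ec] \in H \}, \qquad e \in A .
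\]

\begin{lemma}[Deletion]
  \label{lem:deletion}
  For each $e \in A$, the triangles of $P$ that do not have $e$ as a vertex, together with the triangles of $W_e$, form a complete triangulation, $P_e$, of $A \setminus \{e\}$.
  Furthermore, $\#\Phi = \#\Delta$.
\end{lemma}

\begin{proof}
  We orient all triangles counterclockwise and calculate with formal sums of directed edges, in which $vu = -uv$.
  Let $R(uv)$ be the set of points of $A$ strictly to the right of the directed line from $u$ to $v$.
  The boundaries of the triangles in $P$ add up to the boundary of $\conv A$.
  Keeping only the edges not incident to $e$, we get
  \begin{equation}
    \label{eq:black}
    \sum_{t \in P,\; e \notin t} \partial t \;+\; \sum_{euv \in P} uv \;=\; \sum_{R(uv) = \emptyset,\; u,v \neq e} uv .
  \end{equation}

  Likewise, the boundaries of the triangles in $H$ add up to the boundary of $\conv A^{(2)}$.
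  A midpoint is extreme in a given direction iff it averages two most extreme points of $A$.
  The direction is therefore normal to a side of $\conv A^{(2)}$ iff two points tie for second place, behind a single point.
  Hence, the counterclockwise sides are the segments $[xu][xv]$ with $R(uv) = \{x\}$, and no other labels occur on them.
  Now keep only the edges of the form $[eu][ev]$, and rename them $uv$.
  A white triangle $[ea][eb][ec]$ contributes the boundary of $abc$, the black triangle $[uv][ve][eu]$ with original $euv$ contributes $vu$, and no other triangle contributes.
  So
  \begin{equation}
    \label{eq:white}
    \sum_{t \in W_e} \partial t \;-\; \sum_{euv \in P} uv \;=\; \sum_{R(uv) = \{e\}} uv .
  \end{equation}

  The sum of \eqref{eq:black} and \eqref{eq:white} says that the boundaries of the triangles in $P_e$ add up to the boundary of $\conv (A \setminus \{e\})$.
  Comparing winding numbers, we see that these triangles cover almost every point of this polygon exactly once, and no point outside it.
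  The tiling is edge-to-edge because no three points of $A$ are collinear.
  It uses the corners of the polygon.
  Any other point of $A \setminus \{e\}$ is an interior vertex of $P$, so it belongs to at least three triangles of $P$, at most two of which have $e$ as a vertex.
  Hence, $P_e$ is complete.

  Finally, each triangle of $P$ avoids $n-3$ points of $A$, so $\#\Phi = \sum_{e} \#P_e - (n-4)\, \#P$.
  This number depends only on $A$, and for $H = \Del{A}$ it is $\#\Delta$.
\end{proof}

From here on, we work only with $P$ and the $P_e$.
All their triangles belong to $\Phi$, and a triangle that belongs to two of the $P_e$ but not to $P$ occurs at least twice in $\Phi$.

\section{Comparing the Sorted Angle Vectors}
\label{sec:3}

We first prove a lemma about ordinary triangulations, then use it to study a light triangle that is missing from $\Phi$, and finally compare the angle vectors.

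\subsection{A Missing Edge}
\label{sec:3.1}

The following lemma is illustrated in Figure~\ref{fig:edge}.

\begin{lemma}[Missing Edge]
  \label{lem:edge}
  Let $K$ be a circle through $b, c \in A$ that encloses exactly one point, $e$, of $A$, and let $T$ be a complete triangulation of $A \setminus \{e\}$ in which $bc$ is not an edge.
  Then, possibly after exchanging $b$ and $c$, there is a heavy triangle $bxy \in T$ whose edge $xy$ crosses $bc$.
\end{lemma}

\begin{figure}[hbt]
  \centering
  \begin{tikzpicture}[scale=1.05]
    \coordinate (b) at (-1.6,0);
    \coordinate (c) at (1.6,0);
    \coordinate (e) at (0.7,0.9);
    \coordinate (x) at (0.9,2.4);
    \coordinate (y) at (-0.3,-1.4);
    \fill[black!10] (b) -- (x) -- (y) -- cycle;
    \draw (0,0.6) circle (1.709);
    \draw[dashed] (0.3316,0.49) circle (1.993);
    \draw[thick] (b) -- (x) -- (y) -- cycle;
    \draw[thick,dotted] (b) -- (c) -- (e) -- cycle;
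    \foreach \p in {b,c,e,x,y} \fill (\p) circle (1.6pt);
    \node[left] at (b) {$b$};
    \node[right] at (c) {$c$};
    \node[above right] at (e) {$e$};
    \node[above] at (x) {$x$};
    \node[below] at (y) {$y$};
    \node at (-1.65,1.65) {$K$};
    \node at (2.45,1.3) {$C$};
  \end{tikzpicture}
  \caption{The wedge of the \emph{shaded} triangle at $b$ contains the \emph{dotted} triangle $bce$, which forces the \emph{dashed} circumcircle to enclose $c$ and $e$.}
  \label{fig:edge}
\end{figure}

\begin{proof}
  Except for $b$ and $c$, the triangle $bce$ is enclosed by $K$, so it contains no other vertex of $T$.
  An edge of $T$ that enters this triangle from $b$ must therefore cross $ce$, and one that enters it from $c$ must cross $be$.
  Two such edges would cross each other, so we may assume that no edge enters from $b$.
  Let $bxy$ be the triangle of $T$ whose interior contains an initial piece of the segment from $b$ to $c$.
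  Then the open wedge with apex $b$ spanned by $x$ and $y$ contains both $c$ and $e$.
  Being a vertex of $T$, the point $c$ lies outside $bxy$, so $xy$ crosses $bc$.

  Let $C$ be the circumcircle of $bxy$.
  Write $\pi_K(z)$ and $\pi_C(z)$ for the powers of a point $z$ with respect to the two circles, that is, the squared distance from the center minus the squared radius.
  The function $\pi_K - \pi_C$ is affine and vanishes at $b$.
  It is non-negative at $x$ and $y$, which $K$ does not enclose, and it does not vanish at both since $b, c, x, y$ are not cocircular.
  Hence, it is positive in the open wedge.
  For $z \in \{c, e\}$, this gives $\pi_C(z) < \pi_K(z) \leq 0$, so $C$ encloses $c$ and $e$.
\end{proof}

\subsection{A Missing Triangle}
\label{sec:3.2}

Call a triangle of $\Phi$ \emph{surplus} if it occurs more often in $\Phi$ than in $\Delta$, which means that it is heavy or occurs at least twice.

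\begin{lemma}[Missing Triangle]
  \label{lem:triangle}
  Let $bac$ be a light triangle that does not belong to $\Phi$.
  Then some surplus triangle has an angle smaller than $\alpha = \measuredangle bac$.
\end{lemma}

\begin{proof}
  Suppose not, so that
  \begin{equation}
    \label{eq:hyp}
    \text{every triangle of $\Phi$ with an angle smaller than $\alpha$ is light and occurs once.}
  \end{equation}
  Draw the line $L$ through $b$ and $c$ horizontally, with $a$ above it.
  An \emph{upper triangle} is a triangle $buc$ with $u \in A$ above $L$.
  Different upper triangles have different angles opposite $bc$, and for $v$ above $L$, the circumcircle of $buc$ encloses $v$ iff $\measuredangle bvc > \measuredangle buc$.
  Note that a triangulation contains an upper triangle whenever it has the edge $bc$ and a vertex above $L$.

  \smallskip \noindent
  \emph{Claim 1: $\Phi$ does not contain two different upper triangles.}
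  Sort the upper triangles by decreasing angle opposite $bc$.
  From the third on, they are heavy, so $bac$ is one of the first two.
  From the third on, they thus also have an angle smaller than $\alpha$, and \eqref{eq:hyp} excludes them from $\Phi$.
  Since $bac \notin \Phi$, at most one candidate remains.

  \smallskip \noindent
  \emph{Claim 2: $bc$ is not an edge of $P$.}
  Otherwise, $P$ contains an upper triangle, $buc$, with $u \neq a$.
  Then $bc$ is also an edge of $P_u$, because it is a side of $\conv A$ or an edge of a triangle of $P$ below $L$.
  Since $a$ is a vertex of $P_u$ and $u$ is not, $P_u$ contains an upper triangle other than $buc$, contrary to Claim~1.

  \smallskip \noindent
  \emph{Claim 3: if a circle through $b$ and $c$ encloses exactly one point, $e$, of $A$, and $\measuredangle buc \leq \alpha$ for all $u \in A \setminus \{e\}$ above $L$, then $bc$ is an edge of $P_e$.}
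  Otherwise, up to exchanging $b$ and $c$, Lemma~\ref{lem:edge} gives a heavy triangle $bxy \in P_e$ in which $xy$ crosses $bc$.
  Letting $x$ be the endpoint above $L$, we have $\measuredangle bxy < \measuredangle bxc \leq \alpha$, contrary to \eqref{eq:hyp}.

  \smallskip
  We now apply Claim~3 twice.
  The first circle is the circumcircle of $bac$, provided it encloses a point of $A$.
  If it does not, we push it downward, keeping it through $b$ and $c$, until it encloses one point.
  This happens because $bc$ is not a side of $\conv A$, by Claim~2, and because points enter one at a time.
  Either way, we get a circle that encloses a single point, $e \neq a$, and the circumcircle of $bac$ encloses no point of $A \setminus \{e\}$.
  So Claim~3 applies, and $P_e$ contains an upper triangle, $bxc$.

  The second circle is the circumcircle of $bxc$.
  Since $x \neq e$ and $x \neq a$, we have $\measuredangle bxc < \alpha$.
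  This circle therefore encloses $a$, and by \eqref{eq:hyp} it encloses no other point of $A$.
  In particular, $\measuredangle buc \leq \measuredangle bxc < \alpha$ for all $u \in A \setminus \{a\}$ above $L$.
  By Claim~3, $bc$ is an edge of $P_a$.
  Since $x$ is a vertex of $P_a$, this triangulation contains an upper triangle, which is $bxc$ by Claim~1.

  Thus $bxc$ belongs to $P_e$ and to $P_a$, but by Claim~2 not to $P$.
  It occurs twice in $\Phi$, which contradicts \eqref{eq:hyp}.
\end{proof}

\subsection{Optimality}
\label{sec:3.3}

Write $\Vector{H}$ for the angles of the triangles in $H$, listed with multiplicity in non-decreasing order, and $\preceq$ for the lexicographic order.
By Lemma~\ref{lem:deletion}, $\Vector{H}$ and $\Vector{\Del{A}}$ have the same length.

\begin{theorem}[Angle Vector Optimality \cite{EGS25}]
  \label{thm:main}
  For every finite generic $A \subseteq \Rspace^2$ and every complete level-$2$ hypertriangulation, $H$, of $A$, we have
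  \[
    \Vector{H} \preceq \Vector{\Del{A}} .
  \]
  Equality holds iff the originals of the triangles in $H$ are the light triangles, each taken once.
\end{theorem}

\begin{proof}
  The two vectors list the angles of $\Phi$ and of $\Delta$, so they are equal if $\Phi = \Delta$.
  Otherwise, some light triangle is missing from $\Phi$, because $\#\Phi = \#\Delta$.
  Cancel one copy of each common triangle from $\Phi$ and $\Delta$.
  The surplus triangles remain of $\Phi$, and the missing light triangles remain of $\Delta$.
  By Lemma~\ref{lem:triangle}, the smallest angle of a surplus triangle, $\varphi$, is smaller than all angles of the missing light triangles.
  Every value below $\varphi$ therefore occurs equally often in the two vectors, while $\varphi$ occurs more often in $\Vector{H}$.
  Hence, $\Vector{H}$ is strictly smaller than $\Vector{\Del{A}}$.
\end{proof}

\section{Concluding Remarks}
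\label{sec:4}

We close with two comments on the reach of the argument.

\medskip \noindent \textbf{The equality case.}
The proof in \cite{EGS25} perturbs the points to make all angles distinct, and it obtains the non-strict inequality by undoing the perturbation.
Lemma~\ref{lem:triangle} tolerates equal angles, which is why we also get the second statement of Theorem~\ref{thm:main}.
That statement cannot be improved to $H = \Del{A}$.
As observed in \cite[Section~4.1]{EGS25}, four points in convex position have two level-$2$ hypertriangulations, which use the same four originals with opposite colors.

\medskip \noindent \textbf{The hypotheses.}
Completeness of $H$ is what makes $b$ and $c$ vertices of $P_e$, as needed in Lemma~\ref{lem:edge}.
Order $2$ is what lets us empty a circle by deleting a single point, and what leaves a single candidate in Claim~1.
Neither restriction is an artifact of the method.
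The examples in \cite[Section~4.4]{EGS25} show that the inequality fails at order $3$, and that it fails at order $2$ if the competitors are only required to admit no further subdivision.

\end{document}
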